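\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{theorem}

\newcommand{\up}[1]{{{}^{#1}\!}}
\newcommand{\shift}{{\mathsf\Sigma}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\bsx}{{\boldsymbol x}}
\newcommand{\bsy}{{\boldsymbol y}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\curv}{\operatorname{curv}}
\newcommand{\injcurv}{\operatorname{inj\,curv}}

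\begin{document}

\title[Curvature over contracting endomorphisms]{Curvature over contracting endomorphisms\\ via complexes of finite length}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of a theorem of Avramov, Hochster, Iyengar, and Yao: over a contracting endomorphism of a local ring, the curvature and the injective curvature of a complex with finite non-zero homology both equal the curvature of the residue field. The problem is moved at the outset to a bounded complex of modules of finite length, where it is settled by two inequalities of power series. The tools are free resolutions, mapping cones, and Matlis duality. No spectral sequence is used, nor any result on homology over local homomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\fm,k)$ be a commutative Noetherian local ring and $\phi$ a ring endomorphism of $R$. Restriction of scalars along $\phi$ turns a complex of $R$-modules $M$ into a complex $\up\phi M$. One calls $\phi$ \emph{contracting} if $\phi^i(r)$ tends $\fm$-adically to $0$ for every $r\in\fm$; the basic example is the Frobenius map. The exponential rates of growth of the Betti numbers and the Bass numbers of $M$ over $\phi$ are denoted $\curv_\phi M$ and $\injcurv_\phi M$; the definitions are recalled in \ref{ch:betti}. `Finite' means finitely generated.

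Our purpose is to give a short, self-contained proof of the main theorem of Avramov, Hochster, Iyengar, and Yao \cite[5.1]{AHIY}:

\begin{theorem}
\label{ithm:main}
Let $\phi$ be a contracting endomorphism of $R$. If $M$ is a complex of $R$-modules whose total homology $\HH(M)$ is finite and non-zero, then for all $i\ge1$ one has
\[
\curv_{\phi^i}M=\curv_Rk=\injcurv_{\phi^i}M\,.
\]
\end{theorem}

In particular, $R$ is regular if such a complex $\up{\phi}M$ has finite flat dimension or finite injective dimension. This extends Kunz's criterion \cite{Ku} for regularity.

We deduce the theorem from a statement about a much smaller class of complexes. Say that $N$ is a \emph{complex of finite length} if the module $\bigoplus_nN_n$, and not just its homology, has finite length. The modules $\Tor^R_n(k,\up\phi N)$ and $\Ext_R^n(k,\up\phi N)$ always carry the action of $R$ that comes from $N$, and their lengths $\ell$ refer to that action. We write $P_k(t)=\sum_n\ell\Tor_n^R(k,k)\,t^n$ and use $\preccurlyeq$ for coefficientwise inequality.

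\begin{theorem}
\label{ithm:series}
Let $\phi$ be an endomorphism of $R$ with $\phi(\fm)\subseteq\fm$, and let $N$ be a complex of finite length with $\HH_0(N)\ne0$ and $\HH_n(N)=0$ for $n<0$.

If $\phi^s(\fm)N=0$ for some $s\ge1$, then $Q(t)=\sum_n\ell\Tor^R_n(k,\up\phi N)\,t^n$ satisfies
\[
Q(t)\preccurlyeq P_k(t)\cdot\sum_n\ell(N_n)\,t^n
\qquad\text{and}\qquad
P_k(t)\preccurlyeq Q(t)^s\,.
\]
\end{theorem}

The first inequality only says that a complex is at least as long as its homology. For the second, we apply one functor $s$ times to the minimal free resolution of $k$. Each application multiplies the size of the homology by at most $Q(t)$. After $s$ applications the differential of the resolution acts as zero, so its ranks show up in homology.

The idea of tensoring a complex with its own twists is due to \cite{AHIY}, and we keep it. The simplification comes from passing to finite length \emph{before} anything else is done. Then the upper bound is a count of terms, an honest annihilator takes the place of homotopical Loewy length and formality, and duality takes one line. No invariants over the intermediate powers of $\phi$ have to be defined or compared. Earlier work is discussed in Remarks \ref{rem:sources} and \ref{rem:earlier}.

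Section \ref{S:invariants} fixes notation. Theorem \ref{ithm:series} is proved in Section \ref{S:length}, and Theorem \ref{ithm:main} in Section \ref{S:contracting}.

\section{Asymptotic invariants}
\label{S:invariants}

Complexes are graded homologically, $\shift$ is the shift, and $\otimes$ and $\Hom$ are taken over $R$. From now on $\phi$ is an endomorphism of $R$ with $\phi(\fm)\subseteq\fm$. Contracting endomorphisms have this property, because ring homomorphisms preserve units.

\begin{chunk}
\label{ch:free}
By a \emph{free complex} we mean a complex $X$ of finite free modules with $X_n=0$ for $n\ll0$. It is \emph{minimal} if $\partial X\subseteq\fm X$. We use the following textbook facts.

A complex whose homology is finite in each degree and zero in degrees less than $j$ has a resolution by a minimal free complex that is zero in degrees less than $j$. Quasi-isomorphisms of free complexes are homotopy equivalences. When $X$ is free, $X\otimes-$ and $\Hom(X,-)$ preserve quasi-isomorphisms.

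Throughout, $F$ is a minimal free resolution of $k$. Setting $b_n=\rank F_n$, one has
\[
P_k(t)=\sum_nb_nt^n\qquad\text{and}\qquad\curv_Rk=\limsup_n\sqrt[n]{b_n}\,.
\]
\end{chunk}

\begin{chunk}
\label{ch:twist}
For a free complex $X$, let $\phi^*X$ be its base change along $\phi$. In terms of bases, $\phi^*$ applies $\phi$ to the entries of the matrices of differentials, morphisms, and homotopies. Thus it preserves minimality and homotopy equivalences, and commutes with shifts, cones, and tensor products. For each complex $L$ there are $R$-linear isomorphisms
\begin{equation}
\label{eq:tor}
\Tor^R_n(k,\up\phi L)\cong\HH_n(\phi^*F\otimes L)
\quad\text{and}\quad
\Ext_R^n(k,\up\phi L)\cong\HH_{-n}\Hom(\phi^*F,L)\,.
\end{equation}

Multiplication by $x\in\fm$ is null-homotopic on $F$, so multiplication by $\phi(x)$ is null-homotopic on $\phi^*F$, and hence on $\phi^*F\otimes L$ and on $\Hom(\phi^*F,L)$.
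\end{chunk}

\begin{chunk}
\label{ch:betti}
For a finite sequence $\bsy$ in $\fm$, let $K[\bsy;M]$ be the Koszul complex of $\bsy$ on $M$. It is built by taking, in turn, the cone of multiplication by each element of $\bsy$, and these elements act null-homotopically on it.

Let $\HH(M)$ be finite, and let $\bsy=y_1,\dots,y_d$ minimally generate $\fm$ modulo $\phi(\fm)R$. The \emph{Betti numbers} and \emph{Bass numbers of $M$ over $\phi$} are defined in \cite{AIM,AHIY} by
\[
\beta^\phi_n(M)=\ell\Tor^R_n(k,\up\phi K[\bsy;M])
\quad\text{and}\quad
\mu_\phi^n(M)=\ell\Ext_R^{n-d}(k,\up\phi K[\bsy;M])\,.
\]
Both $\bsy$ and $\phi(\fm)$ annihilate these modules, so their lengths are ranks over $k$. One sets
\[
\curv_\phi M=\limsup_n\sqrt[n]{\beta^\phi_n(M)}
\quad\text{and}\quad
\injcurv_\phi M=\limsup_n\sqrt[n]{\mu_\phi^n(M)}\,.
\]
\end{chunk}

\begin{chunk}
\label{ch:radius}
For a Laurent series $\sum a_nt^n$ with $a_n\ge0$, the number $\limsup_n\sqrt[n]{a_n}$ is the reciprocal of the radius of convergence. It thus depends only on the set of real $t>0$ at which the series converges. That set does not change if the series is raised to a positive integer power, or multiplied by a non-zero Laurent polynomial with non-negative coefficients.
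\end{chunk}

\section{Complexes of finite length}
\label{S:length}

The first lemma supplies the complexes to which Theorem \ref{ithm:series} will be applied.

\begin{lemma}
\label{lem:model}
A complex $C$ whose total homology has finite length is isomorphic in the derived category to a complex of finite length.
\end{lemma}

\begin{proof}
By truncating a free resolution, we may assume that $C$ is a bounded complex of finite modules. It then has a maximal acyclic subcomplex $J$. The map $C\to N=C/J$ is a quasi-isomorphism, and $N$ has no non-zero acyclic subcomplex.

Suppose that some $N_n$ has infinite length, and take the largest such $n$. The module $Z$ of cycles in $N_n$ has finite length, because $\partial N_{n+1}$ and $\HH_n(N)$ do. On the other hand, $N_n$ has an associated prime $\fp\ne\fm$, hence a submodule $U\cong R/\fp$. No non-zero submodule of $U$ has finite length, so $U\cap Z=0$. Thus $0\to U\to\partial U\to0$ is a non-zero acyclic subcomplex of $N$, a contradiction.
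\end{proof}

When each $\HH_n(X)$ has finite length we set $h_X(t)=\sum_n\ell\HH_n(X)\,t^n$, and say that $h_X$ is \emph{defined}. For example, $h_F=1$.

\begin{lemma}
\label{lem:product}
Let $P$ be a free complex with $P_n=0$ for $n<0$, and for each free complex $X$ set $TX=\phi^*X\otimes P$. If $h_X$ and $h_{TF}$ are defined, then so is $h_{TX}$, and
\[
h_{TX}\preccurlyeq h_X\cdot h_{TF}\,.
\]
\end{lemma}

\begin{proof}
The functor $T$ preserves homotopy equivalences, shifts, and cones. We fix $n$ and use induction on $m=\sum_{q\le n}\ell\HH_q(X)$ to prove
\[
\ell\HH_n(TX)\le\sum_{q\le n}\ell\HH_q(X)\cdot\ell\HH_{n-q}(TF)\,.
\]
We may assume that $X$ is minimal. If $m=0$, then $X_q=0$ for $q\le n$, so $(TX)_n=0$.

Otherwise, let $j\le n$ be the least integer with $X_j\ne0$. As $X$ is minimal, any surjection $X_j\to k$ defines a morphism $X\to\shift^jk$, and this morphism is surjective in homology. Lift it to $f\colon X\to\shift^jF$ and set $X'=\shift^{-1}\cone(f)$. The homology sequence of the cone gives
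\[
\ell\HH_j(X')=\ell\HH_j(X)-1
\qquad\text{and}\qquad
\HH_q(X')\cong\HH_q(X)\quad\text{for }q\ne j\,.
\]
The induction hypothesis thus applies to $X'$, and the exact sequence
\[
\HH_n(TX')\to\HH_n(TX)\to\HH_{n-j}(TF)
\]
yields the inequality for $X$.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{ithm:series}}]
By \eqref{eq:tor}, one has $Q=h_{\phi^*F\otimes N}$. The degree $n$ component of $\phi^*F\otimes N$ has length $\sum_ib_i\,\ell(N_{n-i})$, whence the first inequality.

Let $P\to N$ be a minimal free resolution, so that $P_0\ne0$ and $P_n=0$ for $n<0$. The functor $T$ of Lemma \ref{lem:product} satisfies $h_{TF}=Q$, so $s$ applications of that lemma give
\[
h_{T^sF}\preccurlyeq Q^s\,.
\]
Since $\phi^*$ commutes with tensor products, there is an isomorphism
\[
T^sF\cong(\phi^s)^*F\otimes Y\otimes P\,,
\quad\text{where}\quad
Y=(\phi^{s-1})^*P\otimes\cdots\otimes\phi^*P\,,
\]
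with $Y=R$ if $s=1$. Hence $T^sF$ is quasi-isomorphic to $(\phi^s)^*F\otimes(Y\otimes N)$. The differential of $(\phi^s)^*F$ has entries in $\phi^s(\fm)$, and these annihilate $Y\otimes N$. Therefore
\[
(\phi^s)^*F\otimes(Y\otimes N)\cong\bigoplus_{n\ge0}\shift^n(Y\otimes N)^{\oplus b_n}\,.
\]
The complex $Y\otimes P$ is minimal, is zero in negative degrees, and is non-zero in degree $0$. By Nakayama's Lemma, $\HH_0(Y\otimes N)\cong\HH_0(Y\otimes P)\ne0$. It follows that $b_n\le\ell\HH_n(T^sF)$ for all $n$; that is, $P_k\preccurlyeq h_{T^sF}\preccurlyeq Q^s$.
\end{proof}

\begin{remark}
\label{rem:sources}
The statement of Lemma \ref{lem:model} is well known; see, for instance, \cite[1.15]{Ke}. Lemma \ref{lem:product} does the job that \cite[3.3]{AHIY} does by means of a spectral sequence. Estimating an exact functor by counting cones is a familiar device in the study of categorical entropy; see \cite{DHKK}, and \cite{MM} for base change along a local endomorphism.
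\end{remark}

The exponent in Theorem \ref{ithm:series} cannot be lowered; compare \cite[12.1.6]{AIM}.

\begin{example}
Set $N=R=k[x_1,\dots,x_s]/(x_1^2,\dots,x_s^2)$, and let $\phi$ be the $k$-algebra map with $\phi(x_i)=x_{i+1}$ for $i<s$ and $\phi(x_s)=0$. One has $\phi^s(\fm)=0$ and $\up\phi R\cong(R/x_sR)^{\oplus2}$. Thus $Q(t)=2/(1-t)$, while $P_k(t)=1/(1-t)^s$.
\end{example}

\section{Contracting endomorphisms}
\label{S:contracting}

We prove Theorem \ref{ithm:main} in a form that allows any admissible choice of Koszul complex, including the one on the empty sequence.

\begin{theorem}
\label{thm:main}
Let $\phi$ be a contracting endomorphism of $R$ and $\bsy$ a finite sequence in $\fm$, such that the ring $R/(\bsy R+\phi(\fm)R)$ is artinian.

If $M$ is a complex with $\HH(M)$ finite and non-zero, then $L=K[\bsy;M]$ satisfies
\[
\limsup_n\sqrt[n]{\ell\Tor^R_n(k,\up\phi L)}=\curv_Rk=\limsup_n\sqrt[n]{\ell\Ext_R^n(k,\up\phi L)}\,.
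\]
\end{theorem}

Theorem \ref{ithm:main} follows: apply this result to $\phi^i$, which is contracting, with $\bsy$ chosen as in \ref{ch:betti}. By \ref{ch:radius}, the shift in the definition of Bass numbers is immaterial.

\begin{remark}
\label{rem:earlier}
Theorem \ref{ithm:main} was proved for $i\gg0$ by Avramov, Iyengar, and Miller \cite[12.1.3]{AIM}. The idea that a deep enough homomorphism splits a complex annihilated by a power of the maximal ideal goes back to \cite[\S6]{AIM}. Iterated tensor products, and the use of Matlis duality to reach Bass numbers, come from \cite{AHIY}.

The proof in \cite{AHIY} first extends the invariants of \cite{AIM} to unbounded complexes. It then proves a duality formula \cite[3.2]{AHIY} and an inequality for composite homomorphisms \cite[3.3]{AHIY}, each with a spectral sequence. It obtains the lower bound \cite[4.1, 4.3]{AHIY} from Serre's theorem on acyclic subcomplexes of the Koszul complex, through homotopical Loewy length and formality. The upper bound and the comparisons between different Koszul complexes are quoted from \cite[4.3.1, 7.1.3, 7.2.3]{AIM}. None of these results is invoked here.

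For the Frobenius map, a sharper formality statement is proved by simplicial methods in \cite[2.1]{BILMP}. McDonald \cite{Mc} combines it with the scheme of \cite{AHIY} to treat simplicial rings, and Judd \cite{Ju} applies the results of \cite{AHIY} to relative Frobenius maps.
\end{remark}

\begin{proof}[Proof of Theorem \emph{\ref{thm:main}}]
Let $\bsx=x_1,\dots,x_e$ generate $\fm$, and set
\[
C=K[\phi(\bsx);L]=K[\phi(\bsx),\bsy;M]\,.
\]
The cone of a null-homotopic endomorphism of a complex $D$ is isomorphic to $D\oplus\shift D$. By \ref{ch:twist}, applied to $x_1,\dots,x_e$ in turn, we get
\[
\phi^*F\otimes C\cong\bigoplus_{j=0}^e\shift^j(\phi^*F\otimes L)^{\oplus\binom ej}\,,
\]
and likewise with $\Hom(\phi^*F,-)$ in place of $\phi^*F\otimes-$. Passing from $L$ to $C$ thus multiplies the series of lengths of Tor by $(1+t)^e$, and that of Ext by $(1+t^{-1})^e$. By \ref{ch:radius}, it suffices to prove the equalities for $C$.

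The module $\HH(C)$ is finite and is annihilated by the ideal $I=\bsy R+\phi(\fm)R$, so it has finite length. If $j$ is least with $\HH_j(M)\ne0$, then $\HH_j(C)\cong\HH_j(M)/I\HH_j(M)$, and this is non-zero by Nakayama's Lemma. By Lemma \ref{lem:model}, it now suffices to prove the equalities for an arbitrary complex $N$ of finite length with $\HH(N)\ne0$.

After a shift we may assume that the lowest homology of $N$ lies in degree $0$. Choose $c$ with $\fm^cN=0$. As $\phi$ is contracting, there is an $s\ge1$ with $\phi^s(x_i)\in\fm^c$ for all $i$, so that $\phi^s(\fm)N=0$. Theorem \ref{ithm:series} shows that $Q(t)$ and $P_k(t)$ converge for the same real $t>0$. By \ref{ch:radius}, this is the equality for Tor.

Set $(-)^\vee=\Hom(-,E)$, where $E$ is an injective hull of $k$. By Matlis duality, $N^\vee$ is a complex of finite length with non-zero homology, and $N\cong N^{\vee\vee}$. Adjunction gives $\Hom(\phi^*F,N)\cong(\phi^*F\otimes N^\vee)^\vee$, whence
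\[
\ell\Ext_R^n(k,\up\phi N)=\ell\Tor_n^R(k,\up\phi(N^\vee))\,.
\]
The equality for Ext is therefore the equality for Tor, applied to $N^\vee$.
\end{proof}

In the corollaries, $\phi$ is contracting, $\HH(M)$ is finite and non-zero, and $i\ge1$. They contain the two theorems announced in the introduction of \cite{AHIY}. The first is Theorem \ref{thm:main} for $\phi^i$, with $\bsy$ empty. That theorem applies because if $\phi(\fm)R$ contains a power of $\fm$, then, by induction on $i$, so does $\phi^i(\fm)R$.

\begin{corollary}
If $R/\phi(\fm)R$ is artinian, then
\[
\limsup_n\sqrt[n]{\ell\Tor^R_n(k,\up{\phi^i}M)}=\curv_Rk=\limsup_n\sqrt[n]{\ell\Ext_R^n(k,\up{\phi^i}M)}\,.
\]
\end{corollary}

\begin{corollary}
If $\up{\phi^i}M$ has finite flat dimension or finite injective dimension, then $R$ is regular.
\end{corollary}

\begin{proof}
The hypothesis gives $\Tor^R_n(k,\up{\phi^i}M)=0$ for $n\gg0$, or $\Ext_R^n(k,\up{\phi^i}M)=0$ for $n\gg0$. By the homology sequences of cones, the same vanishing holds with $K[\bsy;M]$ in place of $M$. Theorem \ref{ithm:main} then gives $\curv_Rk=0$, so the integers $b_n$ vanish for $n\gg0$. Thus $k$ has finite projective dimension, and $R$ is regular by the theorem of Auslander, Buchsbaum, and Serre.
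\end{proof}

\begin{thebibliography}{9}

\bibitem{AHIY}
L.~L.~Avramov, M.~Hochster, S.~B.~Iyengar, Y.~Yao,
\emph{Homological invariants of modules over contracting endomorphisms},
Math. Ann. \textbf{353} (2012), 275--291; arXiv:1010.3029.

\bibitem{AIM}
L.~L.~Avramov, S.~Iyengar, C.~Miller,
\emph{Homology over local homomorphisms},
Amer. J. Math. \textbf{128} (2006), 23--90.

\bibitem{BILMP}
M.~R.~Ballard, S.~B.~Iyengar, P.~Lank, A.~Mukhopadhyay, J.~Pollitz,
\emph{High Frobenius pushforwards generate the bounded derived category},
arXiv:2303.18085.

\bibitem{DHKK}
G.~Dimitrov, F.~Haiden, L.~Katzarkov, M.~Kontsevich,
\emph{Dynamical systems and categories},
arXiv:1307.8418.

\bibitem{Ju}
J.~L.~Judd,
\emph{Betti and Bass numbers of relative Frobenius maps},
arXiv:2608.21275.

\bibitem{Ke}
B.~Keller,
\emph{On the cyclic homology of exact categories},
J. Pure Appl. Algebra \textbf{136} (1999), 1--56.

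\bibitem{Ku}
E.~Kunz,
\emph{Characterizations of regular local rings of characteristic $p$},
Amer. J. Math. \textbf{91} (1969), 772--784.

\bibitem{MM}
M.~Majidi-Zolbanin, N.~Miasnikov,
\emph{Entropy in the category of perfect complexes with cohomology of finite length},
arXiv:1601.01064.

\bibitem{Mc}
P.~M.~McDonald,
\emph{Homological properties of the relative Frobenius morphism},
arXiv:2401.01880.

\end{thebibliography}

\end{document}
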